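\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\sys}{{\rm S}}
\newcommand{\res}{{\rm R}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{An exact Landau--Zener formula for the Anderson impurity model\\ at all temperatures and couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Landau--Zener problem for an interacting open quantum system: a quantum dot with infinite Coulomb repulsion whose levels are driven through the Fermi energy of a wide-band reservoir. We obtain the joint law of the final state and the work in closed form. The coupling strength, the sweep rate, the level splittings and the temperature are arbitrary, and the multichannel models are included. The outcome is that of a quasi-static process in which the levels carry independent Gamma distributed degeneracies. As a consequence, the golden rule rate equation gives the exact outcome of a complete crossing at every coupling and down to zero temperature, although it does not describe the dynamics during the crossing. The proof combines the KMS condition with a Yang--Baxter exchange relation, which we establish in operator norm for the model with a smooth band.
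\end{abstract}

\section{Introduction and outline of main results}
\label{intro}

We consider a small quantum system $\sys$ whose levels are driven through a crossing while it exchanges particles with a thermal reservoir $\res$. We want to know in which state $\sys$ is left and how much work has been done. We answer both questions exactly for the Anderson impurity model with infinite repulsion, with no smallness assumption on the level width and no restriction on the temperature.

Rigorous work on level crossings in open systems has mostly been perturbative. Davies and Spohn \cite{DS} derive a master equation in a joint limit of weak coupling and slow driving, and \cite{JMS} treats adiabatic transitions at weak coupling. Merkli and Starr \cite{MS}, whose paper is our starting point, find transition probabilities for sudden crossings in a thermal Fermi field, up to errors of the order of the coupling. They leave the error uncontrolled for continuous driving. An exact formula at arbitrary coupling is known for a qubit in a reservoir at zero temperature \cite{W,Sa}. At positive temperature that problem has been studied by approximations and numerically, see e.g.\ \cite{NT}. A \emph{non-interacting} level crossing a Fermi sea reduces to the one-body model of Demkov and Osherov \cite{DO,Si,KSL}. For it, \cite{Po} finds the law of the heat at zero temperature and three moments at positive temperature. For interacting impurities, the work statistics is known in linear response \cite{MMS}, where the case of finite driving is described as largely open. The theory of time-dependent integrability \cite{SY} has recently produced exact wave functions for driven Kondo models with finitely many electrons \cite{Pa,PY,Ka}. Here we treat a reservoir of positive density and arbitrary temperature, and we compute the transition probabilities themselves.

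\medskip
The system $\sys$ has an orthonormal basis $|j\rangle$, $j\in A\cup B$. The $M\geq1$ states $a\in A$ are called empty, and the $N\geq 1$ states $b\in B$ are called occupied. Let $Q$ be the projection onto the occupied states. The Hamiltonian is
\begin{equation}
h+\varepsilon(t)Q+H_\res+V,\qquad h=\sum_j e_j|j\rangle\langle j|,
\label{ham}
\end{equation}
where the $e_j\in\R$ are arbitrary and $\varepsilon(t)$ is the gate energy. The reservoir has one channel of free fermions for each pair $(a,b)$, and
\begin{equation}
H_\res=\sum_{a,b}\int_\R k\,c_{ab}^*(k)c_{ab}(k)\,\dd k,\qquad
V=\sum_{a,b}|b\rangle\langle a|\otimes c_{ab}(g)+{\rm h.c.}
\label{int}
\end{equation}
Here $c(g)=\int\overline{g(k)}c(k)\dd k$, and $k$ is the energy measured from the Fermi level. Initially $\res$ is in equilibrium at inverse temperature $0<\beta\leq\infty$, with occupation numbers $n(k)=(1+\e^{\beta k})^{-1}$.

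For $M=1$, $N=2$ this is the Anderson model of a quantum dot in which double occupancy is forbidden. For $M=1$ and general $N$ it is the degenerate Anderson model \cite{TW}, and for $M\geq2$ it is the multichannel model \cite{CR,BA}.\footnote{In \eqref{int} the operators of $\sys$ commute with the fields, as in \cite{MS}. Conjugation with $(1-Q)+Q(-1)^{N_\res}$, where $N_\res$ is the fermion number, gives the convention in which they anticommute.} Only the case $M=N=1$ is non-interacting. We make two assumptions, which involve the band width $D$.

\begin{itemize}
\item[{\bf (W)}] {\it Wide band.} The form factor is $g(k)=\sqrt{\Gamma/2\pi}\,\chi(k/D)$, where $\Gamma>0$ and $\chi$ is a Schwartz function with $|\chi(0)|=1$.
\item[{\bf (T)}] {\it Transversal crossing.} The function $\varepsilon\in C^2(\R)$, which may depend on $D$, satisfies $\varepsilon(0)=0$, $\varepsilon'(0)=-v<0$ and
\[
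|\varepsilon'(t)|\leq c_0,\qquad |\varepsilon''(t)|\leq c_0/D,\qquad -\varepsilon(t)/t\geq 1/c_0 ,
\]
with $v$ and $c_0$ independent of $D$.
\end{itemize}
The basic example is the linear sweep $\varepsilon(t)=-vt$. We let $D\to\infty$, keeping the level width $\Gamma$ and the parameters $v$, $\beta$, $e_j$ fixed.

\subsection{The outcome of a crossing}

Long before the crossing, $\sys$ is prepared in a state $a\in A$. Long after it, we measure the state of $\sys$ and the change $w$ of the energy $h+H_\res$. We call $w$ the work; the deterministic gate energy is left out. Let $\mu_{ba}(\dd w)$ be the limiting probability of finding the state $b$ and work in $\dd w$. Set
\begin{equation}
\kappa=\frac{\Gamma}{v},\qquad \nu=\frac{\Gamma}{\beta v}.
\end{equation}
For $\beta<\infty$, let $\gamma_j$, $j\in A\cup B$, be independent random variables with density proportional to $x^{\nu-1}\e^{-x}$ on $x>0$, and put
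\[
Z_A=\sum_{a\in A}\gamma_a\e^{-\beta e_a},\qquad Z_B=\sum_{b\in B}\gamma_b\e^{-\beta e_b}.
\]
Our main result, stated precisely in Theorem \ref{main}, is that for bounded continuous $F$,
\begin{equation}
\int F\,\dd\mu_{ba}=\E\left[\frac{\gamma_a}{\nu}\ \frac{\gamma_b\e^{-\beta e_b}}{Z_B}\ F\Big(\frac1\beta\log\frac{Z_A}{Z_B}\Big)\right].
\label{law}
\end{equation}
In particular, the probability of ending in $b$ does not depend on $a$. It is
\begin{equation}
p_b=\E\left[\frac{\gamma_b\e^{-\beta e_b}}{Z_B}\right]
=\nu\int_0^\infty\frac{\dd x}{x+\e^{\beta e_b}}\prod_{b'\in B}\big(1+x\e^{-\beta e_{b'}}\big)^{-\nu}.
\label{prob}
\end{equation}
For $\beta=\infty$, set $\xi_a=0$ for the initial state $a$, and let all other $\xi_j$ be independent exponential variables of mean $1/\kappa$. Then $\mu_{ba}$ is given by the following rule: the final state is the $b\in B$ which minimizes $e_b+\xi_b$, and
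\begin{equation}
w=\min_{b'\in B}(e_{b'}+\xi_{b'})-\min_{a'\in A}(e_{a'}+\xi_{a'}).
\label{law0}
\end{equation}

\medskip
{\it Discussion of \eqref{law}.} -- Think of $\gamma_j$ as a random degeneracy of the level $j$. The factor $\gamma_a/\nu$ biases the degeneracy of the initial state. Given the degeneracies, the final state has the Gibbs distribution and the work is the free energy difference, as in a quasi-static process. As $v\to0$ we have $\gamma_j/\nu\to1$, and we recover the isothermal process.

-- The law depends on $\Gamma$ and $v$ only through $\Gamma/v$. The parameter $\Gamma^2/v$, which compares the level width with the Landau--Zener energy $\sqrt v$, drops out. So does the shape of the band.

-- In units where the band width is one, the coupling constant is $\lambda=D^{-1/2}$, and both the splittings and the temperature are $O(\lambda^2)$. This is a regime of overlapping resonances, at temperatures far below those allowed in \cite{MS}. It contains the mixed valence and Kondo regimes $\beta\Gamma\gg1$.

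-- The result concerns a complete crossing in the wide-band limit. It uses that the repulsion is infinite and that all channels have the same form factor. We make no claim about the state of $\sys$ during the crossing.

-- The proof rests on the fact that translating the reservoir in time amounts to shifting the gate energy. Two propagators related by such a translation can therefore be commuted in two ways: by the KMS condition, and by a Yang--Baxter exchange relation whose spectral parameter is the gate energy. Comparing the two gives a linear differential equation for the law of the work.

The algebra behind the exchange relation is Sklyanin's for the quantum nonlinear Schr\"odinger equation \cite{Sk}, with the graded $R$-matrix of \cite{KS}. The generator that appears in it is that of a cascaded system \cite{Ga}. Spectral parameters linear in time occur in \cite{Pa,PY,Ka}, and combining exchange relations with the cyclicity of a trace is familiar from solvable lattice models \cite{JM}. We use none of these results directly, and we do not use the Bethe ansatz.

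\subsection{Applications}
\label{appl}

{\bf Loading a spin.} Let $N=2$, with Zeeman splitting $\Delta\geq0$. The probability that the captured electron ends in the upper level is
\begin{equation}
p_{\rm exc}=\tfrac12\,\e^{-\beta\Delta}\ {}_2F_1\big(1,\nu+1;2\nu+1;1-\e^{-\beta\Delta}\big).
\label{spin}
\end{equation}
At zero temperature, $p_{\rm exc}=\frac12\e^{-\Gamma\Delta/v}$.

\medskip
{\bf Freeze-out temperature.} To first order in the splittings, $(p_b)$ is the Gibbs distribution at the temperature
\begin{equation}
\frac1{\beta_{\rm eff}}=\frac1\beta+\frac{v}{N\Gamma}.
\label{teff}
\end{equation}

\medskip
{\bf Erasure at finite speed.} If all $e_j=0$, then the work has density proportional to
\begin{equation}
\e^{(M\nu+1)\beta w}\,\big(1+\e^{\beta w}\big)^{-(M+N)\nu-1}.
\label{dens}
\end{equation}
As $v\to0$ it concentrates at Landauer's value $\beta^{-1}\log(M/N)$. At zero temperature it is exponential with mean $v/(N\Gamma)$.

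\medskip
{\bf Exactness of the rate equation.} The golden rule predicts a classical jump process with the rates
\begin{equation}
a\to b:\ \ \Gamma\, n(e_b-e_a-vt),\qquad b\to a:\ \ \Gamma\,[1-n(e_b-e_a-vt)],
\label{rates}
\end{equation}
see e.g.\ \cite{LN}. This approximation is meant for $\beta\Gamma\ll1$. It ignores level broadening, cotunneling and the Kondo effect. We show in Theorem \ref{markov} that it nevertheless gives exactly the law $\mu_{ba}$, for all $\Gamma$, $v$ and $\beta\leq\infty$. For $M=N=1$ this reflects the independent crossing rule of \cite{DO,Si}.

\section{Exact solution of the crossing problem}

We set up the model in Section \ref{model} and prove \eqref{law} and \eqref{law0} in Section \ref{proof}. We write $X\lesssim Y$ or $X=O(Y)$ if the norm of $X$ is at most a constant times $Y$. Constants may depend on $\chi,\Gamma,v,c_0,\beta,M,N$ and the $e_j$, but not on $D$ or on any times. We always take $D$ large, and we set
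\[
T=D^{3/5},\qquad \delta=D^{-1/400}.
\]

\subsection{Description of the model}
\label{model}

We represent $\res$ on the Araki--Wyss space $\mathcal F$ (see the Appendix). The equilibrium state is the vacuum $\Omega$, and the free dynamics is generated by a Liouville operator $L$ with $L\Omega=0$. The fields $\psi_{ab}(t)=\e^{\ii tL}c_{ab}(g)\e^{-\ii tL}=c_{ab}(\e^{\ii tk}g)$ satisfy
\[
\{\psi_{ab}(t),\psi_{ab}^*(s)\}=C(t-s),\qquad C(r)=\int|g(k)|^2\e^{-\ii kr}\dd k,
\]
and all other anticommutators vanish. Assumption (W) and Plancherel's theorem give, for $m\geq0$ and $f\in L^1\cap L^2$,
\begin{equation}
\int|C(r)|\,|r|^m\dd r\lesssim D^{-m},\qquad \|\psi_{ab}(t)\|\lesssim\sqrt D,\qquad
\Big\|\int f(t)\psi_{ab}(t)\dd t\Big\|\lesssim\|f\|_{L^2}.
\label{basic}
\end{equation}
We work in the interaction picture of the reservoir. With $x_{ab}=|a\rangle\langle b|$, set
\[
H(t)=h+\varepsilon(t)Q+V(t),\qquad V(t)=\sum_{a,b}x_{ab}^*\otimes\psi_{ab}(t)+x_{ab}\otimes\psi_{ab}^*(t).
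\]
Let $U(t,s)$ be the unitary propagator of this bounded Hamiltonian on $\C^{M+N}\otimes\mathcal F$. Its entries $U_{ij}(t,s)=\langle i|U(t,s)|j\rangle$ belong to the CAR algebra. We write $\varphi_j=|j\rangle\otimes\Omega$.

For a process running from $t_-$ to $t_+$, we define
\[
\mu_{ja}^{t_+,t_-}=\text{ the spectral measure of $L+e_j-e_a$ in the vector $U_{ja}(t_+,t_-)\Omega$}.
\]
This is the usual infinite-volume form of the statistics of two energy measurements \cite{JOPP}. Its total mass is the probability of the transition $a\to j$.

\subsection{Proof of \eqref{law}}
\label{proof}

\begin{theorem}[Landau--Zener formula]
\label{main}
Assume {\rm (W)} and {\rm (T)}, with arbitrary $\Gamma,v>0$, $0<\beta\leq\infty$ and $e_j\in\R$. Let $\mu_{ba}$ be given by \eqref{law} if $\beta<\infty$ and by \eqref{law0} if $\beta=\infty$. Then, for all $a\in A$, $b\in B$ and all bounded continuous $F$,
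\[
\lim_{D\to\infty}\ \sup_{t_+\geq T,\ t_-\leq-T}\ \Big|\int F\,\dd\mu_{ba}^{t_+,t_-}-\int F\,\dd\mu_{ba}\Big|=0 .
\]
\end{theorem}

{\it Remarks.} 1. The theorem covers sweeps that stay inside the band, as well as the limit $t_\pm\to\pm\infty$ taken before $D\to\infty$. We have not optimized the exponent $3/5$.

2. Since $\sum_b\mu_{ba}(\R)=1$, the probability of ending in $A$ tends to zero.

\medskip
The proof occupies the rest of this section. Sections \ref{two} and \ref{exch} give the exchange relation for $|t|\leq T$. Sections \ref{far} and \ref{ends} show that only phases accumulate outside this window. In Sections \ref{eqn} and \ref{solve} we derive and solve the equation for the law of the work.

\subsubsection{Two copies of $\sys$}
\label{two}

Put $|j|=0$ for $j\in A$ and $|j|=1$ for $j\in B$. On $\C^{M+N}\otimes\C^{M+N}$ define the graded flip
\[
P|i,j\rangle=(-1)^{|i||j|}|j,i\rangle .
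\]
For an operator $X$ on $\C^{M+N}\otimes\mathcal F$, let $X_1$ be $X$ acting on the first copy and on $\mathcal F$, and let $X_2=PX_1P$. Thus
\begin{equation}
\langle i,j|X_1|k,l\rangle=\delta_{jl}X_{ik},\qquad
\langle i,j|X_2|k,l\rangle=(-1)^{|i|(|j|+|l|)}\delta_{ik}X_{jl}.
\label{entries}
\end{equation}
Diagonal matrices of one copy commute with all matrices of the other. The matrices $x_{ab},x^*_{ab}$ of one copy anticommute with those of the other. Hence only anticommutators of fields appear in the commutator of the two Hamiltonians:
\begin{equation}
[H_1(s),H_2(t)]=[V_1(s),V_2(t)]=\overline{C(t-s)}\,K-C(t-s)\,K^*,
\label{comm}
\end{equation}
where $K=\sum_{a,b}(x_{ab}^*)_1(x_{ab})_2=Q_1(1-Q_2)P$. With $q=Q_1-Q_2$ we have
\begin{equation}
[Q_1,K]=K,\qquad K-K^*=qP,\qquad PKP=K^*,\qquad Pq=-qP.
\label{alg}
\end{equation}

\begin{lemma}[Locality in time]
\label{local}
Let $t_0\leq t_1\leq t_2$, $X=U(t_2,t_1)$ and $X'=U(t_1,t_0)$. Then
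\[
X_{ik}X'_{jl}=(-1)^{(|i|+|k|)(|j|+|l|)}X'_{jl}X_{ik}+O(1/D).
\]
\end{lemma}

{\it Proof.} Two applications of Duhamel's formula, together with \eqref{comm} and \eqref{basic}, give
\[
\|[X_1,X_2']\|\leq\int_{t_1}^{t_2}\dd t\int_{t_0}^{t_1}\dd s\ 2|C(t-s)|\lesssim 1/D .
\]
Now take matrix elements using \eqref{entries}. \qed

\subsubsection{The exchange relation}
\label{exch}

For a real function $u(t)$, let $U^u(t,s)$ be the propagator of $H(t)+u(t)Q$.

\begin{proposition}
\label{rll}
Suppose that $|u(t)|\lesssim1$, $|u'(t)|\lesssim1/D$ and $-T\leq t_0\leq t_1\leq T$. Write $U=U(t_1,t_0)$, $U^u=U^u(t_1,t_0)$ and $R=u(0)+\ii\Gamma P$. Then
\begin{equation}
R\,U_1U_2^u=U_2^uU_1\,R+O(D^{-1/30}).
\label{rlleq}
\end{equation}
Consequently, for $a\in A$ and $b\in B$,
\begin{equation}
u(0)\,\big\{U_{ba},(U^u_{ba})^*\big\}=\ii\Gamma\,\big[(U^{u*}U)_{aa}-(UU^{u*})_{bb}\big]+O(D^{-1/30}).
\label{star}
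\end{equation}
\end{proposition}

{\it Proof.} Put $Y(t)=U_1(t,t_0)U_2^u(t,t_0)$ and $\widetilde Y(t)=U_2^u(t,t_0)U_1(t,t_0)$. Then
\[
\ii\partial_tY=\big[H_1(t)+U_1(t,t_0)\big(H_2(t)+u(t)Q_2\big)U_1(t,t_0)^*\big]Y .
\]
The conjugation affects only $V_2(t)$. By Duhamel's formula and \eqref{comm}, it adds to $V_2(t)$ the term
\begin{equation}
-\ii\int_0^{t-t_0}\overline{C(r)}\ U_1(t,t-r)\,K\,U_1(t,t-r)^*\,\dd r+{\rm h.c.}
\label{casc}
\end{equation}
For $0\leq r'\leq r$ we have $H(t-r')=\varepsilon(t)Q+V(t-r')+O(1+r)$. We expand to first order around the evolution generated by $\varepsilon Q$, where $\varepsilon=\varepsilon(t)$ is frozen:
\begin{multline*}
U_1(t,t-r)KU_1(t,t-r)^*\\
=\e^{-\ii\varepsilon r}\Big(K-\ii\int_0^r\big[\e^{-\ii\varepsilon r'Q_1}V_1(t-r')\e^{\ii\varepsilon r'Q_1},K\big]\dd r'\Big)+O(r+Dr^2+r^4).
\end{multline*}
By \eqref{basic}, the remainder contributes $O(1/D)$ to \eqref{casc}. The first order term contributes an operator $\mathcal E(t)$ which is a finite sum of terms
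\[
\int_0^\infty m(t,r')\otimes\psi^\#_{ab}(t-r')\,\dd r',\qquad \|m(t,r')\|\lesssim\int_{r'}^\infty|C(r)|\dd r ,
\]
where $m$ is a matrix and $\psi^\#$ is $\psi$ or $\psi^*$. By \eqref{basic}, every operator of this form satisfies, for all intervals $I$,
\begin{equation}
\|\mathcal E(t)\|\lesssim D^{-1/2},\qquad\Big\|\int_I\mathcal E(t)\dd t\Big\|\lesssim D^{-1}|I|^{1/2}.
\label{small}
\end{equation}

In the leading term we extend the $r$-integral to infinity. The error has an integral over $t$ of size $O(1/D)$. Set
\[
\Sigma_t=\int_0^\infty C(r)\e^{\ii\varepsilon(t)r}\dd r,\qquad \Gamma_t=2\,{\rm Re}\,\Sigma_t=\Gamma|\chi(\varepsilon(t)/D)|^2 .
\]
By \eqref{alg}, the leading term of \eqref{casc} is $-\frac\ii2\Gamma_t\,qP-({\rm Im}\,\Sigma_t)(K+K^*)$. The same calculation applies to $\widetilde Y$ with the two copies interchanged, which reverses the sign of $qP$. Define
\[
R_t=u(t)+\ii\Gamma_tP,\qquad S_t=H_1(t)+H_2(t)+\tfrac12u(t)(Q_1+Q_2)-({\rm Im}\,\Sigma_t)(K+K^*).
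\]
Up to errors whose norms have integral $O(T/D)$, the generators of $Y$ and $\widetilde Y$ are, respectively,
\[
S_t-\tfrac12\,qR_t+\mathcal E(t)\qquad\text{and}\qquad S_t-\tfrac12R_t\,q+\widetilde{\mathcal E}(t).
\]
Since $S_t$ commutes with $P$, we have the exact identity
\[
R_t\big(S_t-\tfrac12qR_t\big)=\big(S_t-\tfrac12R_tq\big)R_t .
\]
Moreover $\partial_tR_t=O(1/D)$ and $R_0=R$. Differentiating $\widetilde Y^*R_tY$ therefore gives
\[
\widetilde Y(t_1)^*R\,Y(t_1)-R=-\ii\int_{t_0}^{t_1}\widetilde Y^*\big(R_t\mathcal E-\widetilde{\mathcal E}R_t\big)Y\,\dd t+O(T/D).
\]
The operator in parentheses has the same form as $\mathcal E$, so it obeys \eqref{small}. Cut $[t_0,t_1]$ into $O(T/\tau)$ intervals of length at most $\tau=D^{-11/15}$. On each of them replace $Y$ and $\widetilde Y$ by their values at the left end point. As $\|\partial_tY\|+\|\partial_t\widetilde Y\|\lesssim T$, the integral is bounded by a constant times
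\[
\frac T\tau\big(D^{-1}\tau^{1/2}+T\tau^2D^{-1/2}\big)=2D^{-1/30}.
\]
This proves \eqref{rlleq}.

Rewrite \eqref{rlleq} as $U_2^{u*}RU_1=U_1RU_2^{u*}+O(D^{-1/30})$. Note that $U_2^{u*}PU_1=P(U^{u*}U)_1$ and $U_1PU_2^{u*}=(UU^{u*})_1P$. By \eqref{entries}, the matrix elements $\langle b,a|\cdot|a,b\rangle$ of the two sides are
\[
-u(0)(U^u_{ba})^*U_{ba}+\ii\Gamma(U^{u*}U)_{aa}\quad\text{and}\quad u(0)U_{ba}(U^u_{ba})^*+\ii\Gamma(UU^{u*})_{bb}.
\]
This gives \eqref{star}. \qed

\subsubsection{Stability far from the crossing}
\label{far}

Empty states are stable long before the crossing, and occupied states are stable long after it. To prove this we construct approximate eigenvectors by a Schrieffer--Wolff type elimination \cite{SW}. Fix $j$, let $\Pi$ be that one of $Q$, $1-Q$ whose range contains $|j\rangle$, and set
\[
L_0=L+h-e_j,\qquad L_j(E)=L_0+E(1-\Pi)+V,\qquad V=V(0).
\]

\begin{lemma}
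\label{quasi}
For $E\geq T/(4c_0)$ there are vectors $\Phi_j(E)$ in the domain of $L$ and real numbers $\lambda_j(E)$, continuously differentiable in $E$, such that
\[
\|(L_j(E)-\lambda_j(E))\Phi_j(E)\|\lesssim E^{-21/20},\qquad \|\Phi_j(E)-\varphi_j\|+E\|\Phi_j'(E)\|\lesssim E^{-1/6}.
\]
If $|j|=|j'|$, then $|\lambda_j(E)-\lambda_{j'}(E)|\lesssim E^{-1/4}$.
\end{lemma}

{\it Proof.} We use $z=E-\lambda_j$ as the independent variable, with $z\gtrsim T$. Then $D\lesssim z^{5/3}$ and $\|V\|\lesssim z^{5/6}$. Fix a smooth real function $\mathsf r$ with $\mathsf r(x)=(1+x)^{-1}$ for $x\geq-1/2$ and $\mathsf r(x)=0$ for $x\leq-1$. Let $P_\Omega$ be the projection onto $\C^{M+N}\otimes\Omega$, and put
\[
G_1=z^{-1}\mathsf r(L_0/z),\qquad G_0=(L_0-\ii\eta)^{-1}(1-P_\Omega),\qquad\eta=z^{-1/10}.
\]
Writing $\varphi=\varphi_j$, define
\begin{gather*}
\sigma=\langle\varphi,VG_1V\varphi\rangle,\qquad J=VG_1V-\sigma,\\
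\varphi^{(2)}=G_0J\varphi,\qquad\varphi^{(4)}=G_0J\varphi^{(2)},\qquad\sigma_4=\langle\varphi,J\varphi^{(2)}\rangle,\\
\Phi^0=\varphi+\varphi^{(2)}+\varphi^{(4)},\qquad \Phi_j=\Phi^0-G_1V\Phi^0,\qquad\lambda_j=-\sigma-{\rm Re}\,\sigma_4 .
\end{gather*}
We have $\|J\|\lesssim z^{2/3}$ and $\|G_1V\|\lesssim z^{-1/6}$. The conservation laws \eqref{charges} show that $P_\Omega J\varphi=0$ and $P_\Omega J\varphi^{(2)}=\sigma_4\varphi$. Since $V$ interchanges the ranges of $\Pi$ and $1-\Pi$, we obtain for $E=z+\lambda_j$
\begin{align}
(L_j(E)-\lambda_j)\Phi_j={}&(\ii\eta+{\rm Re}\,\sigma_4)(\varphi^{(2)}+\varphi^{(4)})-\ii({\rm Im}\,\sigma_4)\varphi-J\varphi^{(4)}\nonumber\\
&+\big(1-(L_0+z)G_1\big)V\Phi^0.
\label{resid}
\end{align}

We estimate these vectors through their wave functions. Write $\br x=1+|x|$ and $x^-=\max(-x,0)$. The form factors in \eqref{aw} are bounded by a constant times
\[
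\rho(\omega)=\e^{-c\,\omega^-}(1+|\omega|/D)^{-2},\qquad c=\min(1,\beta/2).
\]
We say that an $l$-particle vector has kernel $O(F)$ if its wave function is bounded by a constant times $\prod_i\rho(\omega_i)$ times the symmetrization of $F(\omega_1,\ldots,\omega_l)$. We use two elementary bounds,
\begin{equation}
\sup_x\int\frac{\rho(\omega)^2}{\br{\omega+x}}\dd\omega\lesssim\log D,\qquad
\frac1{\br{\sum_i\omega_i}}\lesssim\frac{\prod_i\br{\omega_i^-}}{\br{\sum_i|\omega_i|}} .
\label{elem}
\end{equation}
By the second one, the two-particle kernel $\br{\omega_1+\omega_2}^{-1}$ and the four-particle kernel $\br{\omega_1+\omega_2}^{-1}\br{\omega_1+\cdots+\omega_4}^{-1}$ are both $O(\prod_i\br{\omega_i}^{-1/2}\br{\omega_i^-}^2)$. Vectors with these kernels thus have norm $O(\log^2D)$.

The vector $J\varphi$ has two particles and kernel $O(z^{-1})$. So $\varphi^{(2)}$ has kernel
\begin{equation}
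O\Big(z^{-1}\sum_i|\omega_1+\omega_2+e_i-e_j-\ii\eta|^{-1}\Big)=O\big(z^{-1}\eta^{-1}\br{\omega_1+\omega_2}^{-1}\big).
\label{k2}
\end{equation}
The convolution $\rho^2*\rho^2$ is locally bounded, uniformly in $D$. Using the left side of \eqref{k2}, bounded values of $\omega_1+\omega_2$ contribute $O(z^{-2}\eta^{-1})$ to $\|\varphi^{(2)}\|^2$, and the remaining values contribute $O(z^{-2}\log^4D)$. Hence
\begin{equation}
\|\varphi^{(2)}\|\lesssim z^{-19/20},\quad|\sigma_4|\leq\|J\|\,\|\varphi^{(2)}\|\lesssim z^{-1/4},\quad{\rm Im}\,\sigma_4=\eta\|\varphi^{(2)}\|^2\lesssim z^{-2}.
\label{n2}
\end{equation}

To estimate $(1-P_\Omega)J\varphi^{(2)}$, split each $V$ into its creation and annihilation parts. Three kinds of terms arise.

(i) Both factors create a particle. The kernel is $O(z^{-2}\eta^{-1}\br{\omega_1+\omega_2}^{-1})$, with four particles.

(ii) One factor creates a particle and the other annihilates a particle of $\varphi^{(2)}$. By \eqref{elem}, the kernel is $O(z^{-2}\eta^{-1}\log D)$, with two particles.

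(iii) The left factor annihilates the particle created by the right factor. Together with $-\sigma$, this multiplies $\varphi^{(2)}$ by $s(\omega_1+\omega_2)-s(0)$, where
\[
s(\omega)=\sum_{i:\,|i|\neq|j|}\int|f(\omega')|^2\,z^{-1}\mathsf r\big((\omega+\omega'+e_i-e_j)/z\big)\dd\omega',\qquad s(0)=\sigma .
\]
Here $f=f^+$ if $j\in B$ and $f=f^-$ if $j\in A$. As $f$ is bounded and $\mathsf r'$ is integrable, $|s'|\lesssim z^{-1}$. So the kernel is $O(z^{-2}\eta^{-1})$, with two particles.

Applying $G_0$ gives a further factor $O(\eta^{-1}\br{\sum_i\omega_i}^{-1})$. Therefore
\begin{equation}
\|\varphi^{(4)}\|\lesssim z^{-2}\eta^{-2}\log^3D,\qquad\|J\varphi^{(4)}\|\lesssim z^{-17/15}\log^3z .
\label{n4}
\end{equation}
The operator $1-(L_0+z)G_1$ is bounded and vanishes where $L_0\geq-z/2$. The vector $V\Phi^0$ has at most five particles, with kernels bounded by a power of $z$. Where $L_0<-z/2$, some $\omega_i$ is less than $-z/11$. The decay of $\rho$ thus makes the last term of \eqref{resid} exponentially small in $z$. With \eqref{n2} and \eqref{n4}, it follows that \eqref{resid} is $O(z^{-21/20})$.

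Applying $z\partial_z$ to $G_1$, $G_0$ or $J$ preserves their norm bounds $O(z^{-1})$, $O(\eta^{-1})$, $O(z^{2/3})$. The vector $z\partial_z\varphi^{(2)}$ again satisfies \eqref{k2}, so it has norm $O(z^{-19/20})$. Hence $\|z\partial_z\varphi^{(4)}\|\lesssim\eta^{-1}z^{2/3-19/20}\leq z^{-1/6}$, and
\[
\|\Phi_j-\varphi\|+z\|\partial_z\Phi_j\|\lesssim z^{-1/6},\qquad|\lambda_j|+z|\partial_z\lambda_j|\lesssim z^{2/3}.
\]
In particular $z\mapsto E=z+\lambda_j$ is invertible, with $E/z$ and $\dd E/\dd z$ close to one.

Finally, replacing $j$ by $j'$ changes $\sigma$ from $s(0)$ to $s(e_j-e_{j'})$. So $\lambda_j-\lambda_{j'}=O(z^{-1/4})$ at equal $z$. Since $|\partial_z\lambda_j|\leq1/2$, the same holds at equal $E$. \qed

Define $\ell_j(t)=e_j+|j|\,\varepsilon(t)+\lambda_j(|\varepsilon(t)|)$.

\begin{corollary}
\label{stable}
Suppose that $j\in B$ and $s,t\geq T/4$, or that $j\in A$ and $s,t\leq-T/4$. Then
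\[
U(t,s)\varphi_j=\e^{-\ii\int_s^t\ell_j}\varphi_j+O(T^{-1/20}).
\]
\end{corollary}

{\it Proof.} At these times, $h+\varepsilon(t)Q+L+V-\ell_j(t)=L_j(E)-\lambda_j(E)$ with $E=|\varepsilon(t)|$. By Lemma \ref{quasi} and (T), the $t$-derivative of
\[
\e^{-\ii\int_s^t\ell_j}\,U(s,t)\,\e^{\ii tL}\,\Phi_j(|\varepsilon(t)|)
\]
is $O(|t|^{-21/20})$. Integrate, and use $\e^{\ii tL}\Phi_j=\varphi_j+O(T^{-1/6})$. \qed

\subsubsection{Removing the end points}
\label{ends}

Let $\Psi_{ba}=U_{ba}(T,-T)$.

\begin{proposition}
\label{scatt}
For $t_+\geq T/2$ and $t_-\leq-T/2$, put $\vartheta_{ba}=\int_T^{t_+}\ell_b+\int_{t_-}^{-T}\ell_a$. Then
\begin{align}
U(t_+,t_-)\varphi_a&=\sum_{b\in B}\e^{-\ii\vartheta_{ba}}|b\rangle\otimes\Psi_{ba}\Omega+O(\delta),\qquad a\in A,\label{fw}\\
U(t_+,t_-)^*\varphi_b&=\sum_{a\in A}\e^{\ii\vartheta_{ba}}|a\rangle\otimes\Psi_{ba}^*\Omega+O(\delta),\qquad b\in B.\label{bw}
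\end{align}
\end{proposition}

{\it Proof.} We must first show that the unstable states decay. This follows from the exchange relation itself. Let $[t_0,t_1]\subset[-T,T]$ have length $\tau=D^{1/200}$, and take the constant $u=D^{-1/60}$. By Duhamel's formula,
\begin{align*}
U^{u*}U&=1+\ii u\int_{t_0}^{t_1}U(t,t_0)^*QU(t,t_0)\dd t+O(u^2\tau^2),\\
UU^{u*}&=1+\ii u\int_{t_0}^{t_1}U(t,t_1)^*QU(t,t_1)\dd t+O(u^2\tau^2).
\end{align*}
Insert this in \eqref{star}, divide by $u$ and take the expectation in $\Omega$. The anticommutator has norm at most two, while $u\tau^2$ and $D^{-1/30}/u$ are small. So for all $a\in A$ and $b\in B$,
\begin{equation}
\int_{t_0}^{t_1}\Big(\|QU(t,t_1)\varphi_b\|^2-\|QU(t,t_0)\varphi_a\|^2\Big)\dd t=O(1).
\label{dwell}
\end{equation}

Take $t_0=T/4$. By Corollary \ref{stable}, the first term of the integrand is $1-O(T^{-1/10})$. Hence $\sum_a\int_{t_0}^{t_1}\|(1-Q)U(t,t_0)\varphi_a\|^2\dd t\lesssim1$. Since $\tau^{-1/2}=\delta$, there is a time $t_*\in[t_0,t_1]$ such that
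\[
U_{a'j}(t_*,t_0)\Omega=O(\delta)\qquad\text{for all $a'\in A$ and all $j\in A\cup B$}.
\]
(For $j\in B$ this is Corollary \ref{stable}.) In the sum
\[
U_{a'a}(t_*,-T)\Omega=\sum_jU_{a'j}(t_*,t_0)U_{ja}(t_0,-T)\Omega
\]
we may reverse the two factors by Lemma \ref{local}. So this vector is $O(\delta)$.

Next we factor $U(t_+,-T)$ at $t_*$, reverse the factors in the same way, and apply Corollary \ref{stable}. Diagonal entries are reversed without a sign. We get
\[
U(t_+,-T)\varphi_a=\sum_b\e^{-\ii\int_{t_*}^{t_+}\ell_b}\,|b\rangle\otimes U_{ba}(t_*,-T)\Omega+O(\delta).
\]
Comparing with the case $t_+=T$ gives \eqref{fw} for $t_-=-T$. For general $t_-$, apply Corollary \ref{stable} to $U(-T,t_-)\varphi_a$.

For \eqref{bw}, take $t_1=-T/4$ in \eqref{dwell}. Now the second term of the integrand is $O(T^{-1/10})$. So there is a $t_*\in[t_0,t_1]$ with $U_{b'j}(t_*,t_1)\Omega=O(\delta)$ for all $b'\in B$ and all $j$. We repeat the argument for the backward evolution $U(t_-,t_+)$, using the adjoint of the relation in Lemma \ref{local}. \qed

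\subsubsection{An equation for the law of the work}
\label{eqn}

Let $\mu^+_{ba}$ be the spectral measure of $L+e_b-e_a$ in $\Psi_{ba}\Omega$, and let $\mu^-_{ba}$ be that of $-L+e_b-e_a$ in $\Psi_{ba}^*\Omega$. By \eqref{fw}, $\mu_{ba}^{t_+,t_-}$ differs from $\mu_{ba}^+$ by $O(\delta)$ in total variation. It remains to find the limit of $\mu^+_{ba}$. The KMS condition \eqref{kms} gives
\begin{equation}
\mu_{ba}^-(\dd w)=\e^{-\beta(w-e_b+e_a)}\mu_{ba}^+(\dd w).
\label{db}
\end{equation}
For $\beta=\infty$, we read \eqref{db} as saying that $\mu^+_{ba}$ is supported in $w\geq e_b-e_a$ and $\mu^-_{ba}$ in $w\leq e_b-e_a$.

Write $\hat\mu(\theta)=\int\e^{-\ii\theta w}\mu(\dd w)$. We call a family of positive measures $\mu_{ba}^\pm$ \emph{admissible} if it satisfies \eqref{db} and, for all $a\in A$, $b\in B$, $\theta\in\R$,
\begin{gather}
\sum_{b'}\mu_{b'a}^+(\R)=\sum_{a'}\mu_{ba'}^-(\R)=1,\label{norm}\\
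\theta\,\big[\hat\mu_{ba}^+(\theta)+\hat\mu_{ba}^-(\theta)\big]=\ii\kappa\Big[\sum_{b'}\hat\mu_{b'a}^+(\theta)-\sum_{a'}\hat\mu_{ba'}^-(\theta)\Big].\label{fe}
\end{gather}

\begin{proposition}
\label{limit}
Every sequence $D\to\infty$ has a subsequence along which the measures $\mu^\pm_{ba}$ converge weakly to an admissible family.
\end{proposition}

{\it Proof.} By Proposition \ref{scatt}, \eqref{norm} holds up to $O(\delta)$. We show that \eqref{fe} also holds up to $O(\delta)$, uniformly for bounded $\theta$.

Let $u(t)=\varepsilon(t-\theta)-\varepsilon(t)$. By (T), this function satisfies the hypotheses of Proposition \ref{rll}, and $u(0)=v\theta+O(1/D)$. We have $H(t)+u(t)Q=\e^{\ii\theta L}H(t-\theta)\e^{-\ii\theta L}$, and hence
\[
U^u:=U^u(T,-T)=\e^{\ii\theta L}\,U(T-\theta,-T-\theta)\,\e^{-\ii\theta L}.
\]
Apply Proposition \ref{scatt} with $t_\pm=\pm T-\theta$. By the last statement of Lemma \ref{quasi}, $\e^{-\ii\vartheta_{ba}}=\zeta\,\e^{\ii\theta(e_b-e_a)}+O(\delta)$, where the phase $\zeta$ does not depend on $a$ or $b$. Thus
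\begin{align*}
U^u\varphi_a&=\zeta\sum_b|b\rangle\otimes\e^{\ii\theta(L+e_b-e_a)}\Psi_{ba}\Omega+O(\delta),\\
U^{u*}\varphi_b&=\bar\zeta\sum_a|a\rangle\otimes\e^{\ii\theta(L-e_b+e_a)}\Psi_{ba}^*\Omega+O(\delta).
\end{align*}
Now take the expectation of \eqref{star} in $\Omega$, with $U=U(T,-T)$. Up to $O(\delta)$, its four terms are
\begin{gather*}
\langle U^u_{ba}\Omega,U_{ba}\Omega\rangle=\bar\zeta\hat\mu^+_{ba},\qquad
\langle U_{ba}^*\Omega,(U^u_{ba})^*\Omega\rangle=\bar\zeta\hat\mu^-_{ba},\\
\langle U^u\varphi_a,U\varphi_a\rangle=\bar\zeta\sum_{b'}\hat\mu^+_{b'a},\qquad
\langle U^*\varphi_b,U^{u*}\varphi_b\rangle=\bar\zeta\sum_{a'}\hat\mu^-_{ba'}.
\end{gather*}
The phase $\bar\zeta$, which contains the cutoff dependent level shifts, cancels. This proves the claim.

It remains to show that no mass escapes to infinity. Put $\mu^\pm=\sum_{a,b}\mu_{ba}^\pm$. Since $\|V(t+\theta)-V(t)\|\lesssim|\theta|D^{3/2}$, Duhamel's formula gives
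\[
\|L\Psi_{ba}\Omega\|+\|L\Psi_{ba}^*\Omega\|\lesssim TD^{3/2}.
\]
So $\mu^\pm(|w|>D^3/2)\to0$.

Choose a Schwartz probability density $k$ whose Fourier transform is supported in $[-1,1]$. For $y\geq1$, let $F$ be the convolution of the indicator function of $[y^2,D^3]$ with $y^{-1}k(\cdot/y)$. The Fourier transform of $F$ is supported in $[-1,1]$ and has $L^1$ norm $O(\log D)$. Integrate the approximate equation \eqref{fe} against it and sum over $a,b$:
\[
\kappa N\int F\dd\mu^+=\kappa M\int F\dd\mu^-+\int F'\dd(\mu^++\mu^-)+O(\delta\log D).
\]
Here $F'=O(1/y)$. As $y\to\infty$, both $\sup_{w\leq y}F(w)$ and, by \eqref{db}, $\mu^-(w>y)$ tend to zero uniformly in $D$. Also $F\geq1/2$ on $[2y^2,D^3/2]$ for large $y$. Hence
\[
\lim_{y\to\infty}\limsup_{D\to\infty}\mu^+(w>2y^2)=0 .
\]
By \eqref{db}, $\mu^+(w<-y)\to0$ uniformly in $D$. The same argument with $F(-w)$ applies to $\mu^-$. So the measures are tight along any sequence $D\to\infty$, and \eqref{db}--\eqref{fe} hold for every weak limit. \qed

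\subsubsection{Solving the equation}
\label{solve}

\begin{proposition}
\label{unique}
There is exactly one admissible family. It has $\mu^+_{ba}=\mu_{ba}$, as given by \eqref{law} or \eqref{law0}.
\end{proposition}

{\it Proof. Uniqueness.} Put
\[
m_a(w)=\sum_b\mu_{ba}^+((-\infty,w]),\qquad m_b(w)=\sum_a\mu_{ba}^-((-\infty,w]).
\]
These functions increase from $0$ to $1$. Equation \eqref{fe} says that the distribution $\mu_{ba}^++\mu_{ba}^--\kappa(m_b-m_a)$ has zero derivative. It is therefore constant, and the constant is zero because the measures are finite. With $n_{ba}(w)=n(e_b-e_a-w)$, relation \eqref{db} now gives
\begin{equation}
\mu^+_{ba}(\dd w)=\kappa\,n_{ba}(m_b-m_a)\dd w,\qquad\mu^-_{ba}(\dd w)=\kappa(1-n_{ba})(m_b-m_a)\dd w .
\label{densities}
\end{equation}
Thus the $m_j$ are Lipschitz, and almost everywhere
\[
m_a'=\kappa\sum_bn_{ba}(m_b-m_a),\qquad -m_b'=\kappa\sum_a(1-n_{ba})(m_a-m_b).
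\]
Let $d_j$ be the difference of the functions $m_j$ of two admissible families. The $d_j$ solve the same system and vanish at $\pm\infty$. So $d=\max_j\sup_w|d_j(w)|$ is attained. Integrating the first equation from $-\infty$ and the second from $+\infty$ gives
\[
|d_a(w)|\leq d\,\Big(1-\e^{-\kappa\sum_b\int_{-\infty}^wn_{ba}}\Big),\qquad
|d_b(w)|\leq d\,\Big(1-\e^{-\kappa\sum_a\int_w^\infty(1-n_{ba})}\Big).
\]
Both integrals are finite, so $d=0$. By \eqref{densities}, the two families agree.

{\it Existence for $\beta<\infty$.} Let $W=\beta^{-1}\log(Z_A/Z_B)$ and $\partial_j=\partial/\partial\gamma_j$. Define $\mu^+_{ba}$ by \eqref{law}, and $\mu^-_{ba}$ by
\[
\int F\dd\mu_{ba}^-=\E\Big[\frac{\gamma_b}\nu\ \frac{\gamma_a\e^{-\beta e_a}}{Z_A}\,F(W)\Big].
\]
Then \eqref{db} is immediate, and \eqref{norm} follows from $\E\gamma_j=\nu$. Take $F(w)=\e^{-\ii\theta w}$. We have $\beta\,\partial_aW=\e^{-\beta e_a}/Z_A$ and $\beta\,\partial_bW=-\e^{-\beta e_b}/Z_B$. The Gamma law obeys the integration by parts formula $\E[\gamma_j\partial_jX]=\E[(\gamma_j-\nu)X]$ whenever $X$ and $\gamma_j\partial_jX$ are bounded. Therefore
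\begin{align*}
\int F'\dd(\mu_{ba}^++\mu_{ba}^-)&=\frac\beta\nu\,\E\big[\gamma_a\gamma_b(\partial_a-\partial_b)F(W)\big]=\beta\,\E\big[(\gamma_a-\gamma_b)F(W)\big]\\
&=\kappa\int F\,\dd\Big(\sum_{b'}\mu^+_{b'a}-\sum_{a'}\mu^-_{ba'}\Big),
\end{align*}
where we used $\kappa=\beta\nu$. This is \eqref{fe}.

{\it Existence for $\beta=\infty$.} Let $\beta\to\infty$ at fixed $\kappa$ in the family just constructed. The variable $-\beta^{-1}\log\gamma_j$ converges in law to an exponential variable of mean $1/\kappa$. Under the weight $\gamma_j/\nu$ it converges to zero instead, since $\gamma_j$ then has the Gamma law with parameter $\nu+1$. Hence $\mu^+_{ba}$ converges weakly to the law \eqref{law0}. The measure $\mu^-_{ba}$ converges to the analogous law in which $\xi_b=0$ and $a$ is the minimizer in $A$. These limits have the supports required in \eqref{db}, and \eqref{norm}, \eqref{fe} pass to the limit. \qed

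Propositions \ref{limit} and \ref{unique} show that $\mu_{ba}^+\to\mu_{ba}$ weakly as $D\to\infty$. This completes the proof of Theorem \ref{main}.

\section{Applications: details and proofs}

\subsection{The rate equation}

Consider the jump process with the rates \eqref{rates}, started in $a\in A$ at $t=-\infty$. All rates are bounded. Those out of $A$ are integrable at $-\infty$ and tend to $\Gamma$ at $+\infty$, and those out of $B$ are integrable at $+\infty$. So almost surely the process makes finitely many jumps and ends in $B$. By energy conservation, a jump $A\to B$ at time $t$ changes $h+H_\res$ by $vt$, and a jump $B\to A$ changes it by $-vt$. The work $w$ of a path is the sum of these changes.

\begin{theorem}[Exactness of the golden rule]
\label{markov}
For all $\Gamma,v>0$ and $0<\beta\leq\infty$, the joint law of the final state and the work of this jump process is the law $\mu_{ba}$ of Theorem \ref{main}.
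\end{theorem}

{\it Proof.} Let $\mu^+_{ba}$ now denote the law in question. Run the process with the same rates backward in time, starting in $b$ at $t=+\infty$. Let $\mu_{ba}^-$ be the law of the same path functional $w$, on the event that the backward process ends in $a$. By Proposition \ref{unique} it suffices to show that this family is admissible. The normalization \eqref{norm} is clear.

The forward and backward densities of a path have the same holding factors. A forward jump $a'\to b'$ at time $t$ contributes $\e^{\beta(e_{b'}-e_{a'}-vt)}$ to the ratio of the backward to the forward density, and a forward jump $b'\to a'$ contributes the inverse. Multiplying these factors gives \eqref{db}. For $\beta=\infty$, the support conditions follow by summing the inequalities that allow each jump.

Let $\mathsf M(t)$ be the matrix whose $(i,j)$ entry is the rate of $j\to i$ for $i\neq j$, and whose columns sum to zero. Weight each path on $[t_-,t_+]$ by $\e^{\ii u\tau_B}$, where $\tau_B$ is the time spent in $B$. Let $\mathsf F^\pm_{ij}$ be the total weight, under the forward ($+$) or backward ($-$) process, of the paths that are in $j$ at $t_-$ and in $i$ at $t_+$. Both matrices equal $1$ at $t_+=t_-$, and
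\[
\partial_{t_+}\mathsf F^+=(\mathsf M+\ii uQ)\mathsf F^+,\qquad\partial_{t_+}\mathsf F^-=(\mathsf M^{\rm T}+\ii uQ)\mathsf F^- .
\]
Set $\mathsf S=u(1-2Q)+\ii\Gamma\mathsf J$, where all entries of $\mathsf J$ equal one. We have $\mathsf J\mathsf M=0$, and the two rates in \eqref{rates} add up to $\Gamma$. It follows that
\[
\mathsf S(\mathsf M+\ii uQ)=(\mathsf M^{\rm T}+\ii uQ)\mathsf S,
\]
and so $\mathsf S\mathsf F^+=\mathsf F^-\mathsf S$. The $(b,a)$ entry of this identity reads
\[
u\,(\mathsf F^+_{ba}+\mathsf F^-_{ba})=\ii\Gamma\Big[\sum_j\mathsf F^+_{ja}-\sum_j\mathsf F^-_{bj}\Big].
\]
On paths from $A$ to $B$ we have $\tau_B=t_+-w/v$. The other paths that occur here have vanishing probability as $t_\pm\to\pm\infty$. Put $u=v\theta$, multiply by $\e^{-\ii ut_+}$ and take this limit. The result is \eqref{fe}. \qed

\subsection{Explicit formulas}

{\it Proof of \eqref{prob}.} Take $F=1$ in \eqref{law} and write $1/Z_B=\int_0^\infty\e^{-xZ_B}\dd x$. Then use $\E\,\e^{-s\gamma}=(1+s)^{-\nu}$ and $\E\,\gamma\e^{-s\gamma}=\nu(1+s)^{-\nu-1}$.

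\medskip
{\it Proof of \eqref{spin}.} Label the lower and upper levels by $1$ and $2$. The ratio $x=\gamma_2/(\gamma_1+\gamma_2)$ has the Beta law with parameters $(\nu,\nu)$, and
\[
p_{\rm exc}=\E\Big[\frac{x\e^{-\beta\Delta}}{1-x(1-\e^{-\beta\Delta})}\Big].
\]
This is Euler's integral for \eqref{spin}. At $\beta=\infty$, $p_{\rm exc}$ is the probability that $\xi_1>\Delta+\xi_2$, which is $\frac12\e^{-\kappa\Delta}$.

\medskip
{\it Proof of \eqref{teff}.} The ratios $x_b=\gamma_b/\sum_{b'}\gamma_{b'}$ have the Dirichlet law, so $\E[x_bx_{b'}]=\nu/(N(N\nu+1))$ for $b\neq b'$. Let $\bar e$ be the average of the $e_b$. To first order in the splittings, \eqref{prob} gives
\[
p_b=\frac1N-\beta\sum_{b'\neq b}\E[x_bx_{b'}](e_b-e_{b'})=\frac1N\Big(1-\frac{\beta N\nu}{N\nu+1}(e_b-\bar e)\Big),
\]
which is \eqref{teff}. At $\beta=\infty$ we have $p_b=\kappa\int_{e_b}^\infty\exp(-\kappa\sum_{b'}\max(x-e_{b'},0))\dd x$. To first order this is $1/N-\kappa(e_b-\bar e)$, again in agreement with \eqref{teff}.

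\medskip
{\it Proof of \eqref{dens}.} Let all $e_j=0$. Under the weight $\gamma_a/\nu$, the sums $Z_A$ and $Z_B$ are independent Gamma variables with parameters $M\nu+1$ and $N\nu$. Their ratio $y=\e^{\beta w}$ has density proportional to $y^{M\nu}(1+y)^{-(M+N)\nu-1}$, which gives \eqref{dens}. At $\beta=\infty$, \eqref{law0} reduces to $w=\min_b\xi_b$.

\appendix

\section{The Araki--Wyss representation}

We collect the standard facts used above \cite{AW,BR}. Let $\mathcal F$ be the fermionic Fock space over the direct sum of $2MN$ copies of $L^2(\R,\dd\omega)$, one for particles ($+$) and one for holes ($-$) in each channel. Let $d_{ab,\pm}$ be the annihilation operators, $\Omega$ the vacuum, and $L$ the second quantization of multiplication by $\omega$. The fields are represented by
\begin{equation}
\begin{gathered}
c_{ab}(g)=d_{ab,+}(f^+)+d^*_{ab,-}(f^-),\\
f^+(\omega)=\sqrt{n(-\omega)}\,g(\omega),\qquad f^-(\omega)=\sqrt{n(-\omega)}\ \overline{g(-\omega)}.
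\end{gathered}
\label{aw}
\end{equation}
Then $\Omega$ defines the quasi-free state with occupation numbers $n(k)$, and $L$ implements the free dynamics.

For $\beta<\infty$ this is a KMS state. Equivalently, for every $X$ in the CAR algebra and every continuous $F$ of compact support,
\begin{equation}
\langle X^*\Omega,F(-L)X^*\Omega\rangle=\langle X\Omega,\e^{-\beta L}F(L)X\Omega\rangle .
\label{kms}
\end{equation}
For $\beta=\infty$ it is a ground state: the spectral measure of $L$ in every vector $X\Omega$ is supported in $[0,\infty)$.

Let $\mathcal N_{ab}$ be the number of particles minus the number of holes in the channel $(a,b)$. The operators
\begin{equation}
|b\rangle\langle b|+\sum_{a'}\mathcal N_{a'b}\quad(b\in B),\qquad|a\rangle\langle a|-\sum_{b'}\mathcal N_{ab'}\quad(a\in A)
\label{charges}
\end{equation}
commute with $L$, $h$, $Q$, $V$ and $P_\Omega$. Their joint eigenvalues distinguish the vectors $\varphi_j$.

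\end{document}
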